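\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\br{\mathbf{r}}
\def\tree{\mathcal{T}}

\begin{document}

\title[Semigroup Algebras of Weighted Trees]{A Short Proof of Manon's Theorem on Semigroup Algebras of Weighted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Manon's theorem that the semigroup algebra of an admissibly weighted trivalent tree of level $L>2$ is generated in degree $1$, with relations generated in degree at most $3$. Both statements come from one normal form for sums of vertices of a cube. It replaces a classification of polytopes, a computer calculation of a Graver basis, and a Gr\"obner basis argument.
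\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a finite tree $\tree$ whose vertices have valence $1$ or $3$. We write $V(\tree)$ for its set of leaves, $I(\tree)$ for its set of internal vertices and $E(\tree)$ for its set of edges. The edge at the leaf $i$ is $e_i$. A \emph{weighting} is a function $\omega: E(\tree)\to\ZZ$, and $\omega|_v$ is the triple of its values on the edges at $v\in I(\tree)$. Fix also a positive integer $L$ and a vector $\br: V(\tree)\to\ZZ_{\geq 0}$ with even total sum.

\begin{definition}
The graded semigroup $S_{\tree}^L(\br)$ has as its degree $k$ part the nonnegative weightings $\omega$ such that $\omega(e_i)=k\br(i)$ for each leaf $i$, and such that each triple $\omega|_v=(a,b,c)$ satisfies
\begin{enumerate}
\item the triangle inequalities $|a-b|\leq c\leq a+b$,
\item the parity condition $a+b+c\in 2\ZZ$,
\item the level condition $a+b+c\leq 2kL$.
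\end{enumerate}
Omitting the level condition defines $S_{\tree}(\br)$.
\end{definition}

The algebra $\C[S_{\tree}(\br)]$ is a toric degeneration of the ring of invariants of $\br$-weighted points on the projective line. It comes from the work of Speyer and Sturmfels \cite{SS}, and Howard, Millson, Snowden and Vakil \cite{HMSV} used such degenerations to find the relations in that ring. The level condition comes from the phylogenetic models of Buczy\'nska and Wi\'sniewski \cite{BW}, which Sturmfels and Xu \cite{SX} obtained as degenerations of Cox--Nagata rings. Manon \cite{M1} found presentations of the algebras $\C[S_{\tree}^L(\br)]$, and in \cite{M2} he extended them to certain graphs with loops. The purpose of this paper is to give an elementary and self-contained proof of the main results of \cite{M1}.

\subsection{Statement of Results}

Two leaves with a common neighbor are \emph{paired}, and the remaining leaves are \emph{lone}.

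\begin{definition}
The triple $(\tree,\br,L)$ is \emph{admissible} if the following numbers are even: the level $L$, the weight $\br(i)$ of each lone leaf, and the sum $\br(i)+\br(j)$ for each two paired leaves.
\end{definition}

The next two statements are Theorems 1.8 and 1.9 of \cite{M1}.

\begin{theorem}\label{gen}
If $(\tree,\br,L)$ is admissible and $L>2$, then the elements of degree $1$ generate $\C[S_{\tree}^L(\br)]$.
\end{theorem}

\begin{theorem}\label{rel}
Under the same hypotheses, the ideal of relations among these generators is generated in degree at most $3$.
\end{theorem}

We prove the normal form in Section \ref{cube} and deduce the two theorems in Sections \ref{pgen} and \ref{prel}. Section \ref{special} records two further consequences. If $\tree$ has at most three leaves, then $\br$ determines every weight and the algebra is $\C$ or $\C[t]$. So we assume from now on that $\tree$ has at least four leaves, that $(\tree,\br,L)$ is admissible, and that $L>2$.

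\subsection{Outline of techniques}

As in \cite{M1}, we first remove the parity condition. Let $c(\tree)$ be the trivalent tree obtained by deleting the paired leaves and their edges. Let $P\subset\R^3$ be the tetrahedron on which the four \emph{facet functions}
$$-a+b+c,\qquad a-b+c,\qquad a+b-c,\qquad L-a-b-c$$
are nonnegative. Note that these functions add up to $L$.

\begin{proposition}\label{halve}
There are integers $\alpha_\ell,\beta_\ell$, indexed by the leaves $\ell$ of $c(\tree)$, such that $S_{\tree}^L(\br)$ is isomorphic to the graded semigroup $U$ whose degree $k$ part $U[k]$ consists of the weightings $x$ of $c(\tree)$ with
$$x|_v\in kP \ \text{ for } v\in I(c(\tree)),\qquad k\alpha_\ell\leq x(e_\ell)\leq k\beta_\ell \ \text{ for } \ell\in V(c(\tree)).$$
\end{proposition}

\begin{proof}
Let $\omega$ have degree $k$, and let $e$ be an edge of $c(\tree)$. Adding the parity conditions on one side of $e$ shows that $\omega(e)$ is congruent modulo $2$ to the total weight of the leaves on that side. These are lone leaves and whole pairs, so $\omega(e)$ is even. Put $x=\omega/2$ on $c(\tree)$.

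In terms of $x$ the parity conditions are automatic, and the conditions at $v\in I(c(\tree))$ read $x|_v\in kP$. For a lone leaf $\ell$ take $\alpha_\ell=\beta_\ell=\br(\ell)/2$. Any other leaf $\ell$ of $c(\tree)$ is the neighbor of a pair $i,j$. The triangle inequalities and the level condition at $\ell$ are then the stated bounds, with
$$\alpha_\ell=\tfrac{|\br(i)-\br(j)|}{2},\qquad \beta_\ell=\min\Big\{\tfrac{\br(i)+\br(j)}{2},\ L-\tfrac{\br(i)+\br(j)}{2}\Big\}.$$
These conditions force $x\geq 0$, and $x$ determines $\omega$.
\end{proof}

The proof in \cite{M1} factors each triple $x|_v$ inside a unit cube and glues the factors along the edges. Its main work is the local problem. The intersections of $P$ with unit cubes are classified up to lattice equivalence, and the twenty-element Graver basis of the cube is computed by machine. This bounds the degrees of the local relations, and normality is obtained from square-free Gr\"obner bases.

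Our contribution is Section \ref{cube}, which does without these steps. We take an arbitrary sum of vertices of the cube, ignoring $P$, and use two identities to remove vertices of odd coordinate sum. The outcome is essentially unique, which gives the relations. It can be chosen in $P$, which gives the generators. The argument is the same for every position of the cube.

The identities themselves are among the relations listed in \cite{M1}, and the picture behind the normal form is the classical division of a cube into five tetrahedra. The use of balanced factorizations in Sections \ref{pgen} and \ref{prel} is due to Manon \cite{M1}, and the sum of squares in Lemma \ref{balance} is from \cite{M2}. The gluing is a form of Sullivant's toric fiber product \cite{Su}; see also \cite{BW}. We prove everything that we use.

\section{A Normal Form in the Cube Semigroups}\label{cube}

Let $C=m+\{0,1\}^3$, with $m\in\ZZ^3$, be the vertex set of a unit cube, and let $z$ be its center. Call a lattice point \emph{even} or \emph{odd} according to its coordinate sum. Since $L$ is even, the value of a facet function at a lattice point has the parity of that point.

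Let $p_1,\dots,p_4$ be the even points of $C$. They are affinely independent and their sum is $4z$. The odd points are their opposites $q_i=2z-p_i$. For $\{i,j,g,h\}=\{1,2,3,4\}$ we therefore have
\begin{align}
q_i+q_j&=p_g+p_h, \tag{A}\\
q_i+q_i+p_i&=p_j+p_g+p_h, \tag{B}\\
p_i+q_i&=p_j+q_j. \tag{C}
\end{align}
A \emph{substitution} in an unordered sum of points of $C$ replaces one side of one of these identities by the other.

\begin{lemma}\label{inP}
\begin{enumerate}
\item Suppose $D\subset C$ contains at most one odd point and no two opposite points. If a convex combination of the points of $D$ with all coefficients positive lies in $P$, then $D\subset P$.
\item If $z\in P$, then $p_i,q_i\in P$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise some facet function $f$ is negative at a point $u\in D$, and hence positive at another point $u'\in D$. Changing one coordinate changes $f$ by $1$, and $u,u'$ differ in at most two coordinates. So $f(u)=-1$ and $f(u')=1$. Then both points are odd, a contradiction.

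(2) The eight values of a facet function $f$ on $C$ are the integers $f(z)\pm\frac12\pm\frac12\pm\frac12$. So either $f(z)=\frac12$ and $f$ is negative at exactly one point of $C$, or $f(z)\geq\frac32$ and $f$ is negative at none. The four numbers $f(z)$ add up to $L>2$, so they are not all $\frac12$. Thus $P$ misses at most three points of $C$, and it contains one of the four opposite pairs.
\end{proof}

\begin{theorem}\label{local}
Let $k\geq 1$, and let $w\in kP$ be a sum of $k$ points of $C$. Then $w$ is a sum of $k$ points of $C\cap P$. Any two such sums are joined by a sequence of substitutions that involve only points of $C\cap P$.
\end{theorem}

\begin{proof}
Write $w$ as a sum of $k$ points of $C$, and apply (A) and (B) from left to right for as long as possible. Each step removes two odd summands, so the process stops. At the end no two distinct odd points occur, and an odd point that occurs together with its opposite occurs only once. So the sum has one of the three \emph{normal forms} in the table below, with integers $n_j\geq 0$ and $n\geq 1$.

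By affine independence, there is a unique way to write $w=\sum_j\lambda_jp_j$ with $\lambda_j\in\R$ and $\sum_j\lambda_j=k$. We read off the $\lambda_j$ from $q_i=\frac12\sum_jp_j-p_i$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|l|l|}
\hline
 & \text{normal form} & \text{coordinates of } w\\
\hline
\text{I} & \sum_j n_jp_j & \lambda_j=n_j\\
\text{II} & nq_i+\sum_{j\neq i}n_jp_j & \lambda_i=-\frac n2,\quad \lambda_j=n_j+\frac n2 \ \ (j\neq i)\\
\text{III} & p_i+q_i+\sum_j n_jp_j & \lambda_j=n_j+\frac12\\
\hline
\end{array}
$$
The $\lambda_j$ are nonnegative integers in form I, exactly one is negative in form II, and they are positive nonintegers in form III. Hence $w$ determines its normal form, except that in form III the index $i$ can be changed freely by (C).

In forms I and II all summands lie in $P$, by Lemma \ref{inP}(1) and $w/k\in P$. In form III every $\lambda_j$ is positive, so the same lemma gives $p_1,\dots,p_4\in P$. Then $z\in P$, and by Lemma \ref{inP}(2) we can choose $i$ with $q_i\in P$. This proves the first claim.

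Now suppose that the summands lie in $P$ at the start. The two sides of (A) or (B) have the same average, and the right side consists of even points. So if the left side lies in $P$, then so does the right side, again by Lemma \ref{inP}(1). The whole reduction therefore stays in $P$. Any two normal forms of $w$ are equal or differ by one substitution (C), which proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{gen}}\label{pgen}

Fix $x\in U[k]$ with $k\geq 1$.

\begin{definition}
A \emph{decomposition} of $x$ is a list $(x_1,\dots,x_k)$ of weightings of $c(\tree)$ with sum $x$. It is \emph{balanced} if $|x_i(e)-x_j(e)|\leq 1$ for all $i,j$ and all edges $e$. It is a \emph{factorization} if every $x_j$ lies in $U[1]$.
\end{definition}

Division with remainder on each edge gives a balanced decomposition. In any balanced decomposition, $x_j(e)$ is the floor or the ceiling of $x(e)/k$. So the integer bounds $\alpha_\ell\leq x_j(e_\ell)\leq\beta_\ell$ hold automatically, and the triples $x_j|_v$ lie in the cube
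$$C_v=\big\lfloor \tfrac1k\, x|_v\big\rfloor+\{0,1\}^3,$$
where the floor is taken in each coordinate. A balanced decomposition is thus a factorization exactly when all of its triples lie in $P$.

For an edge $e$ at $v\in I(c(\tree))$, the \emph{branch through $e$} is the set of edges on paths that leave $v$ along $e$, including $e$ itself. The three branches at $v$ partition the edges of $c(\tree)$.

\begin{lemma}\label{lift}
Let $(x_1,\dots,x_k)$ be a balanced decomposition of $x$, let $v\in I(c(\tree))$, and let $J\subset\{1,\dots,k\}$. Suppose the points $u_j\in C_v$, for $j\in J$, satisfy $\sum_J u_j=\sum_J x_j|_v$. Then we can change the $x_j$ with $j\in J$ to get a balanced decomposition of $x$ in which their triples at $v$ are the $u_j$, while the triples at every other internal vertex are only permuted. If $e$ is an edge at $v$ and $u_j(e)=x_j(e)$ for all $j\in J$, then nothing changes on the branch through $e$.
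\end{lemma}

\begin{proof}
Let $e$ be an edge at $v$. The lists $(u_j(e))_{j\in J}$ and $(x_j(e))_{j\in J}$ have the same sum and take their values in the same two consecutive integers. So $u_j(e)=x_{\sigma(j)}(e)$ for a permutation $\sigma$ of $J$, which we take to be the identity if possible. Replace $x_j$ by $x_{\sigma(j)}$ on the whole branch through $e$, and do this for each of the three edges at $v$. The values on each edge are only permuted. So are the triples at any other internal vertex, because its three edges lie in one branch.
\end{proof}

We call the change made in this lemma a \emph{lift} of the change at $v$.

\begin{proposition}\label{exists}
Every $x\in U[k]$ has a balanced factorization.
\end{proposition}

\begin{proof}
Start with any balanced decomposition. At a vertex $v$, Theorem \ref{local} writes $x|_v$ as a sum of $k$ points of $C_v\cap P$. Make these the triples at $v$ by Lemma \ref{lift}. This only permutes the triples elsewhere, so once every internal vertex has been treated, all triples lie in $P$.
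\end{proof}

Together with Proposition \ref{halve}, this proves Theorem \ref{gen}.

\section{Proof of Theorem \ref{rel}}\label{prel}

The monomials in the generators are the factorizations, up to order, and each maps to a basis element of $\C[U]$. So the ideal of relations is spanned by the differences of two factorizations of the same element. A \emph{move} replaces at most three factors by equally many elements of $U[1]$ with the same sum. It changes the monomial by a multiple of a relation of degree at most $3$. It therefore suffices to join any two factorizations of $x\in U[k]$ by moves and reordering.

\begin{lemma}\label{balance}
Every factorization can be made balanced by moves on two factors.
\end{lemma}

\begin{proof}
If $x_i$ and $x_j$ differ by at least $2$ on some edge, replace them by a balanced factorization of $x_i+x_j\in U[2]$, using Proposition \ref{exists}. Among pairs of integers with a given sum, the sum of squares is least exactly when the two differ by at most $1$. So the nonnegative integer $\sum_{j}\sum_e x_j(e)^2$ strictly decreases, and the process stops.
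\end{proof}

\begin{proposition}\label{connect}
Any two balanced factorizations $(x_j)$ and $(y_j)$ of $x$ are joined by moves and reordering.
\end{proposition}

\begin{proof}
Choose a leaf of $c(\tree)$ as the root. The two factorizations take the same values on its edge up to order, so we may assume that $x_j=y_j$ there for all $j$. We visit the internal vertices in order of distance from the root, and make $x_j|_v=y_j|_v$ for all $j$ at each vertex $v$ in turn.

Let $e$ be the edge from $v$ toward the root. When we reach $v$, we already have $x_j(e)=y_j(e)$ for all $j$. By Theorem \ref{local}, substitutions within $C_v\cap P$ turn the list $(x_j|_v)$ into a rearrangement of the list $(y_j|_v)$. The two sides of a substitution have the same entries on $e$ up to order, so each time we can position the new triples so that no entry on $e$ changes. The remaining rearrangement then preserves the entries on $e$. It is therefore a product of transpositions of triples with the same entry on $e$.

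Lift these substitutions and transpositions one at a time by Lemma \ref{lift}. Each lift changes at most three factors and keeps all triples in $P$, so it is a move. It changes nothing on the branch through $e$, which contains the root edge and the edges at all vertices visited earlier. After the last vertex, $x_j=y_j$ for all $j$.
\end{proof}

Lemma \ref{balance} and Proposition \ref{connect} prove Theorem \ref{rel}. The only moves on three factors were lifts of (B), so we have proved the following more precise statement.

\begin{theorem}
For $(\tree,\br,L)$ admissible with $L>2$, the algebra $\C[S_{\tree}^L(\br)]$ is the quotient of the polynomial ring on $U[1]$ by an ideal generated by quadratic binomials and by lifts of the cubic \textup{(B)}.
\end{theorem}

\begin{corollary}
If $(\tree,\br)$ satisfies the admissibility conditions on the leaves, then $\C[S_{\tree}(\br)]$ is generated in degree $1$, with relations generated in degree at most $3$.
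\end{corollary}

\begin{proof}
By the triangle inequalities and induction, the weight of an edge is at most the total weight of the leaves on either side of it. In degree $k$, the three weights at a vertex thus add up to at most $k\sum_i\br(i)$. So $S_{\tree}(\br)=S_{\tree}^L(\br)$ for every even $L>2+\sum_i\br(i)$.
\end{proof}

\section{Special Cases and Observations}\label{special}

The normal form also accounts for two observations of \cite[\S 5.1]{M1} on when cubics can be avoided.

\subsection{Caterpillar Trees}

A tree is a \emph{caterpillar} if each internal vertex is adjacent to a leaf. For even $\br$ the following is \cite[Proposition 5.1]{M1}.

\begin{proposition}
Let $\tree$ be a caterpillar and let $(\tree,\br,L)$ be admissible, with $L=2$ allowed. Then $\C[S_{\tree}^L(\br)]$ is generated in degree $1$, and its relations are generated by quadrics.
\end{proposition}

\begin{proof}
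Each internal vertex $v$ of $c(\tree)$ is adjacent to a lone leaf, and all terms of a balanced decomposition have the same weight on the edge of that leaf. So the triples at $v$ lie in one face of $C_v$, and no two of them are opposite. Neither (B) nor form III can occur. In particular we do not need Lemma \ref{inP}(2), which was the only use of $L>2$.
\end{proof}

\subsection{The Location of the Cubic Relations}

\begin{proposition}
For all but four cubes $C$, the substitutions \textup{(A)} and \textup{(C)} suffice in Theorem \ref{local}.
\end{proposition}

\begin{proof}
Suppose that (B) is applied within $P$, so that $q_i$ and $p_1,\dots,p_4$ lie in $P$. If a second odd point $q_j$ lies in $P$, then (B) is (C) followed by (A):
$$q_i+q_i+p_i=q_i+q_j+p_j=p_g+p_h+p_j.$$
Otherwise $P$ misses three points of $C$. By the proof of Lemma \ref{inP}(2), three of the four facet functions then equal $\frac12$ at $z$. Each choice of three determines $z$, so there are at most four such cubes.
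\end{proof}

\end{document}
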